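\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\Eq}[1]{(\ref{eq:#1})}
\newcommand{\Th}[1]{Thm.~\ref{thm:#1}}
\newcommand{\Lem}[1]{Lem.~\ref{lem:#1}}
\newcommand{\Sec}[1]{\S\ref{sec:#1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{example}[1]{\par\medskip\noindent\textbf{Example} (#1):}{\par\medskip}

\title{Existence of Symmetry Reductions by Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We ask when a diffeomorphism $f$ with a continuous symmetry lifts to a skew product over a global Poincar\'e section of the symmetry. Dullin, Lomel\'{\i} and Meiss answered this for a section chosen in advance. We show that on a closed manifold a suitable section exists if and only if no asymptotic cycle of the symmetry lies in the image of $f_*-I$ on first homology. On an arbitrary manifold we weaken their hypothesis to an optimal condition on the positive roots of a polynomial. We also give a necessary and sufficient criterion for several commuting symmetries on a closed manifold, where new obstructions appear. Finally, when a flow on a closed manifold has sections but none is suitable, we find the smallest rank $d$ of a cover over a section that restores the reduction, and show that the flow has an approximate invariant whose drift is $O(t^{1/d})$. Analytic, volume-preserving examples show that this rate is sharp.
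\end{abstract}

\section{Introduction}\label{sec:Intro}

A continuous symmetry of a dynamical system should make one of its variables superfluous. When the symmetry group acts freely and properly, this is achieved by passing to the manifold of group orbits \cite{Palais61}. Without any such assumption, Maeda \cite{Maeda80,Maeda87} showed that a map $f:M\to M$ with $s$ independent, commuting symmetries is locally a skew product,
\begin{equation}\label{eq:skew}
 F(\sigma,\tau)=(k(\sigma),\tau+\omega(\sigma))\;,\qquad \tau\in\bR^s\;.
\end{equation}
The map $k$ is the reduced dynamics, and $\tau$ is recovered from it by summation.

A global version for $s=1$, called \emph{reduction by lifting}, is due to Dullin, Lomel\'{\i} and Meiss \cite{DLM12}. A global Poincar\'e section $\Sigma$ of the symmetry flow determines a cover $\Sigma\times\bR\to M$. Their main theorem states that $f$ has a lift of the form \Eq{skew} to this cover precisely when it preserves the subgroup $\pi_1(\Sigma)$ of $\pi_1(M)$. This is a condition on $\Sigma$ as much as on $f$. They give one example in which it holds for one section and fails for another, and a second in which it fails for every section. They do not decide which maps can be reduced, and we know of no later work that does.

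In this paper we treat the section as an unknown. Let $u$ be the cohomology class of a section and $m_u(\zeta)$ its minimal polynomial under $f^*$. The condition of \cite{DLM12} says that $m_u=\zeta\mp1$. We will show in \Sec{One} that, on any manifold, it is enough that $m_u$ have no positive root other than a simple root at $1$, see \Th{Positive}. For closed manifolds we solve the problem completely: $f$ can be reduced if and only if the asymptotic cycles of the symmetry avoid the image of $f_*-I$, see \Th{Main}. When they do not, \Th{Minimal} finds the smallest cover over a section on which \Eq{skew} still holds.

In \Sec{Several} we give an exact criterion for $s$ commuting symmetries on a closed manifold. Here sections can no longer be averaged, and eigenvalues on the unit circle that are not roots of unity become a second obstruction. The examples of \Sec{Examples} show that each of our conditions on $m_u$ is optimal.

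It was stressed in \cite{DLM12} that a symmetry of a general map need not come with an invariant. We will see in \Sec{Invariants} that the failure of reduction does produce one, in an approximate sense: there is an essential angle that drifts along the symmetry flow no faster than $\sqrt t$. We determine the sharp exponent.

Our main tool for $s=1$ is Schwartzman's criterion for the existence of a section \cite{Schwartzman57}, which was developed in \cite{Sullivan76,Fried82} and recently extended to partial sections in \cite{Marty25}. These works concern the flow alone. The same is true of the splitting theorem of Conner and Raymond for torus actions \cite{Conner71}, of which Cor.~\ref{cor:Torus} is an equivariant form. The quotient of homology by $\im(f_*-I)$ is familiar from Fried's rotation theory for maps, see \cite{Boyland09}. An analogue of the condition $f^*u=u$ appears for flow equivalences of Cantor systems in \cite{Schmieding18}, again for a fixed section.

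\section{Reduction by Lifting for One Symmetry}\label{sec:One}

In this section we translate the lifting condition into a statement about circle-valued functions. Since such functions can be added, one section can then be used to build others.

\subsection{Sections and clocks}

Throughout, $M$ is a connected manifold without boundary, all maps are $C^\infty$, and $\bT=\bR/\bZ$. The diffeomorphism $f$ commutes with the complete flow $\psi_t$ of a vector field $Y$. We view an element of $H^1(M;\bZ)$ both as a homomorphism $\pi_1(M)\to\bZ$ and as the homotopy class $[\theta]$ of a map $\theta:M\to\bT$. For a class $u$, or a tuple of classes, $m_u$ is the monic rational polynomial of least degree with $m_u(f^*)u=0$. It exists whenever the first Betti number is finite, and $m_u(0)\ne0$ because $f^*$ is invertible.

A \emph{global section} is a connected hypersurface $\Sigma$, closed in $M$ and transverse to $Y$, that every orbit meets at both positive and negative times. We recall the following from \cite{Schwartzman62} and \cite[\S2.2]{DLM12}. The successive return times $T_n(\sigma)$, $n\in\bZ$, with $T_0=0$, are continuous (hence smooth, by transversality) and unbounded in both directions. The map $p(\sigma,\tau)=\psi_\tau(\sigma)$ is an infinite cyclic cover $\Sigma\times\bR\to M$, whose deck group is generated by
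\[
 \Delta(\sigma,\tau)=(\psi_{T_1(\sigma)}(\sigma),\tau-T_1(\sigma))\;.
\]
The \emph{class} of $\Sigma$ is the primitive class $u$ that counts signed crossings; its kernel is the subgroup of this cover. By \cite[Thm.~3]{DLM12}, $f$ has a lift of the form \Eq{skew} exactly when $f_*\ker u\subseteq\ker u$. Since $f^*u$ is primitive as well, this means that $f^*u=\pm u$.

We call $f$ \emph{reducible} if some global section satisfies this condition. We also count as reducible the degenerate case in which $M$ is itself a product $\Sigma\times\bR$ with $\psi$ the translation, so that \Eq{skew} holds without lifting. This cannot occur if $M$ is closed.

More generally, suppose that a flow, or an action of $\bR^s$, lifts to the translation $\Psi_t$ on a cover $\Sigma\times\bR^s$. Then \emph{every} lift $F$ of a commuting map $f$ has the form \Eq{skew}. Indeed, $F\circ\Psi_t$ and $\Psi_t\circ F$ lift the same homotopy and agree at $t=0$, so they are equal.

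For $\theta:M\to\bT$, denote its increment along an orbit by
\[
 \theta[t,x]:=\int_0^t d\theta(Y)(\psi_{t'}(x))\,dt'\;.
\]
We call $\theta$ a \emph{clock} if $d\theta(Y)>0$ and $\theta[t,x]\to\pm\infty$ as $t\to\pm\infty$ for every $x$. A sum of clocks is a clock, and if $\theta$ is a clock then so is $\theta\circ f$.

\begin{lem}\label{lem:Clock}
The class of a global section is the class of a clock, and each nonzero class of a clock is a positive multiple of the class of a global section. The map $f$ is reducible if and only if there is a clock with $f^*[\theta]=[\theta]$.
\end{lem}

\begin{proof}
Given $\Sigma$, let $\phi$ be a smooth, increasing homeomorphism of $[0,1]$ whose derivatives all vanish at the endpoints, and set
\[
 \Theta_0(\sigma,\tau)=n+\phi\left(\frac{\tau-T_n(\sigma)}{T_{n+1}(\sigma)-T_n(\sigma)}\right),
 \qquad T_n(\sigma)\le\tau\le T_{n+1}(\sigma)\;.
\]
This function is smooth, strictly increasing and onto in $\tau$, and $\Theta_0\circ\Delta=\Theta_0-1$. Its average $\int_0^1\Theta_0(\sigma,\tau+t)\,dt$ has the same properties and a positive $\tau$-derivative. It therefore descends to a clock in the class of $\Sigma$.

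Conversely, let $\theta$ be a clock of class $ju$, with $u$ primitive and $j\ge1$. On the connected cover defined by $\ker u$, $\theta$ lifts to a real function $\Theta$, and $\Theta/j$ descends to a clock of class $u$. Every lifted orbit crosses $\Theta^{-1}(0)$ exactly once, transversally. Hence the cover is $\Theta^{-1}(0)\times\bR$, and $\Theta^{-1}(0)$ is connected. It projects bijectively to the zero set of the new clock, which is thus a global section of class $u$. If $[\theta]=0$, the same argument shows that $M$ is itself a product.

Consequently a clock with invariant class makes $f$ reducible. For the converse, let $\theta$ be a clock in the class $u$ of a section. If $f^*u=u$ we are done, and if $f^*u=-u$ then $\theta+\theta\circ f$ is a clock of class zero. In the degenerate case, $\tau \bmod 1$ is a clock of class zero.
\end{proof}

\subsection{Arbitrary manifolds}

The first result holds in the same generality as \cite[Thm.~3]{DLM12}.

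\begin{thm}[Positive Roots]\label{thm:Positive}
Suppose that $\psi$ has a global section of class $u$, and that $m_u$ exists and has no root in $(0,\infty)$, except possibly a simple root at $1$. Then $f$ is reducible.
\end{thm}

\begin{proof}
By hypothesis there is a $q\in\bZ[\zeta]$, positive on $[0,\infty)$, such that $(f^*-I)q(f^*)u=0$. A theorem of Poincar\'e and P\'olya \cite[Thm.~56]{HLP52} states that if a polynomial $q$ is positive on $[0,\infty)$, then $(1+\zeta)^Nq(\zeta)=\sum_jc_j\zeta^j$ has nonnegative coefficients for some $N$. Let $\theta$ be a clock of class $u$. Then
\[
 \theta'=\sum_jc_j\,\theta\circ f^j
\]
is a clock. Its class, $(I+f^*)^Nq(f^*)u$, is fixed by $f^*$, so \Lem{Clock} applies.
\end{proof}

\subsection{Closed manifolds}

For the rest of this section $M$ is closed. Write $H=H_1(M;\bR)$ and $L=f_*:H\to H$. A subspace of $H$ is \emph{rational} if it is spanned by integer classes. The \emph{asymptotic cycle} $A_\mu\in H$ of a $\psi$-invariant probability measure $\mu$ is defined by
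\[
 [\beta](A_\mu)=\int_M\beta(Y)\,d\mu
\]
for all closed one-forms $\beta$. The set $\cA$ of asymptotic cycles is nonempty, compact and convex. Since $f$ preserves $Y$, we have $LA_\mu=A_{f_*\mu}$, so that $L\cA=\cA$. Schwartzman's criterion \cite{Schwartzman57,Fried82} states that an integer class is the class of a clock if and only if it is positive on $\cA$.

\begin{lem}\label{lem:Separate}
Let $M$ be closed.
\begin{enumerate}
\item For a rational subspace $K\subseteq H$, there is a global section whose class vanishes on $K$ if and only if $K\cap\cA=\emptyset$.
\item If $u$ is the class of a global section and $1$ has multiplicity $e$ as a root of $m_u$, then $\cA\cap\im(L-I)^e=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
1) The class of a section is positive on $\cA$, which gives necessity. If $K\cap\cA=\emptyset$, the image of $\cA$ in $H/K$ is a compact convex set that misses the origin, so some linear functional on $H/K$ is positive on it. Positivity is an open condition and $K$ is rational, so the functional can be taken rational and then scaled to an integer class. Schwartzman's criterion and \Lem{Clock} give the section.

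2) The intersection is compact, convex and $L$-invariant. If it contained a point $w_0$, then any limit point $w$ of the averages $N^{-1}\sum_{n<N}L^nw_0$ would lie in it and satisfy $Lw=w$. Write $w=(L-I)^ey$ and $m_u=(\zeta-1)^eq(\zeta)$, where $q(1)\ne0$. Then
\[
 0=u(m_u(L)y)=u(q(L)w)=q(1)\,u(w)\;,
\]
contradicting $u(w)>0$.
\end{proof}

\begin{thm}[Existence of a Reduction]\label{thm:Main}
Suppose that a diffeomorphism $f$ of a closed manifold commutes with a flow $\psi$. The following are equivalent.
\begin{enumerate}
\item $f$ is reducible.
\item $\cA\cap\im(L-I)=\emptyset$.
\item No probability measure $\mu$ invariant under both $f$ and $\psi$ has $A_\mu\in\im(L-I)$.
\item $\psi$ has a global section for which $1$ is a simple root of $m_u$.
\end{enumerate}
\end{thm}

\begin{proof}
1)$\Longrightarrow$4) By \Lem{Clock} there is a clock with invariant class. This class is positive on $\cA$, hence nonzero, so there is a section with $m_u=\zeta-1$.

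4)$\Longrightarrow$2) This is part 2 of \Lem{Separate}.

2)$\Longrightarrow$1) Part 1 of \Lem{Separate} gives a section whose class vanishes on $\im(L-I)$, that is, $f^*u=u$.

2)$\Longleftrightarrow$3) One direction is trivial. For the other, suppose that $A_\mu\in\im(L-I)$. A weak limit point of $N^{-1}\sum_{n<N}f^n_*\mu$ is invariant under both $f$ and $\psi$. Its asymptotic cycle is a limit of averages of the $L^nA_\mu$, so it lies in $\im(L-I)$ too.
\end{proof}

Note that 2) and 3) do not presuppose a section. When a section as in 4) is known, the class of a good one is explicit. If $m_u=(\zeta-1)q(\zeta)$, then
\begin{equation}\label{eq:repair}
 u'=q(1)\,q(f^*)u
\end{equation}
is an invariant integer class. It takes the same value on $w_0\in\cA$ as on the fixed point $w$ obtained by averaging, namely $q(1)^2u(w)>0$. Hence $u'$ is the class of a clock.

Under an irrationality condition on the flow, no information about the map is needed.

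\begin{cor}\label{cor:All}
Suppose that $M$ is closed, $\psi$ has a global section, and $\cA$ lies in no proper rational subspace of $H$. Then a single global section reduces every diffeomorphism that commutes with $\psi$.
\end{cor}

\begin{proof}
Let $Z$ be the group of these diffeomorphisms, and $V$ the span of $\cA$. Since $Z$ preserves $\cA$, its image in $GL(V)$ has compact closure. Thus $V$ is a semisimple $Z$-module, and every nonempty, compact, convex, invariant subset of $V$ contains a fixed point.

Consider the $\bQ$-algebra generated by $Z$ acting on $H_1(M;\bQ)$. Its radical is a nilpotent ideal, and so annihilates $V$. The common kernel of the radical is then a rational subspace containing $\cA$, hence all of $H$. Therefore the algebra is semisimple, and $H=H^Z\oplus K$, where $H^Z$ is the fixed subspace and $K=\sum_{g\in Z}\im(g_*-I)$. If $\cA\cap K$ were nonempty, it would contain a point of $H^Z\cap K=\{0\}$. But $0\notin\cA$, because there is a section. Now apply part 1 of \Lem{Separate} to $K$.
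\end{proof}

\subsection{Minimal lifts}

As noted in \cite{DLM12}, the lifting condition can be evaded on the universal cover, at the cost of a much larger reduced space. To measure how much of this cost is unavoidable, define the \emph{defect}
\[
 d=\min\{j\ge1:\ \cA\cap\im(L-I)^j=\emptyset\}\;.
\]
By \Th{Main}, $f$ is reducible exactly when $d=1$.

\begin{thm}[Minimal Lift]\label{thm:Minimal}
Suppose that $M$ is closed and $\psi$ has a global section. Then $d\le\dim H$, and the following hold.
\begin{enumerate}
\item There is a global section $\Sigma$ with $m_u=(\zeta-1)^d$. The map $f$ lifts to a skew product on a cover $\hat\Sigma\times\bR$ with deck group $\bZ^d$, where $\hat\Sigma$ is a $\bZ^{d-1}$-cover of $\Sigma$.
\item If $f$ lifts to a connected cover that factors through the cyclic cover of some global section, then that cover factors through one with deck group $\bZ^e$, $e\ge d$.
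\end{enumerate}
\end{thm}

\begin{proof}
Let $u$ be the class of any section $\Sigma$, and $e=\deg m_u$. By part 2 of \Lem{Separate}, $(\zeta-1)^d$ divides $m_u$, so $d\le e\le\dim H$. The classes $(f^*)^ju$, $j\ge0$, span a rational space of dimension $e$, which $f^*$ maps onto itself. Their common kernel $P_u\subseteq\pi_1(M)$ therefore satisfies
\[
 f_*P_u=P_u\;,\qquad \pi_1(M)/P_u\simeq\bZ^e\;,\qquad \ker u/P_u\simeq\bZ^{e-1}\;.
\]
So $f$ lifts to a diffeomorphism of the cover defined by $P_u$. This is a cover of $\Sigma\times\bR$, hence of the form $\hat\Sigma\times\bR$, and the lift is a skew product. Part 1 of \Lem{Separate} with $K=\im(L-I)^d$ gives a section for which $m_u$ divides $(\zeta-1)^d$. This proves 1).

If $f$ lifts to the cover defined by a subgroup $P\subseteq\ker u$, then $f_*P$ lies in a conjugate of $P$. By induction every $(f^*)^ju$ vanishes on $P$. Thus $P\subseteq P_u$, which proves 2).
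\end{proof}

\section{Several Commuting Symmetries}\label{sec:Several}

Now let $\psi_\tau$, $\tau\in\bR^s$, be an action on a closed manifold $M$ that commutes with $f$, with generators $Y_1,\dots,Y_s$. We do not assume that it has a transversal.

A \emph{product cover} is a connected regular cover $p:\Sigma\times\bR^s\to M$, with free Abelian deck group, on which $\psi$ lifts to the translation. We call $f$ \emph{reducible} if it lifts to a product cover whose base $\Sigma$ is compact. The lift then has the form \Eq{skew}, and $p(\Sigma\times\{0\})$ is an immersed compact transversal that meets every orbit.

As in the case $s=1$ \cite[\S4]{DLM12}, volume is inherited. If $f$ and $\psi$ preserve $\Omega$, then $p^*\Omega=\Omega_\Sigma\wedge d\tau_1\wedge\dots\wedge d\tau_s$ for a volume form $\Omega_\Sigma$ on $\Sigma$, and \Eq{skew} gives $k^*\Omega_\Sigma=\Omega_\Sigma$.

\subsection{The rotation set}

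Fix a norm on $H$ and a closed, $H$-valued one-form $\alpha$ whose integral over each loop is the homology class of that loop. Let $c(\tau,x)$ be the integral of $\alpha$ along the path $\psi_{t\tau}(x)$, $0\le t\le1$. Then $|c(\tau,x)|\le C|\tau|$. Following Misiurewicz and Ziemian \cite{MZ89}, define the \emph{rotation set} $\cR\subset H$ to consist of all limits
\[
 \lim_{j\to\infty}\frac{c(\tau_j,x_j)}{|\tau_j|}\;,\qquad x_j\in M\;,\quad|\tau_j|\to\infty\;.
\]
It is compact and independent of $\alpha$. Since $f^*\alpha-L\alpha$ is exact, $c(\tau,f(x))-Lc(\tau,x)$ is bounded, and so $L\cR=\cR$.

The regular covers with deck group $\bZ^r$ correspond to the rational subspaces $K\subseteq H$ of codimension $r$. The cover $p:M_K\to M$ is defined by the kernel of $\pi_1(M)\to H/K$, and its deck group is a lattice $\Gamma\subset H/K$. On $M_K$ the form $\alpha$ modulo $K$ has a primitive $h:M_K\to H/K$. This is a proper map, and if $\Psi$ is the lifted action then
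\begin{equation}\label{eq:h}
 h(\gamma y)=h(y)+\gamma\;,\qquad h(\Psi_\tau(y))-h(y)=c(\tau,p(y))\bmod K\;.
\end{equation}
The proof below adapts the standard relation between quasi-isometries and commuting proper, cocompact actions \cite{Gromov93}.

\begin{thm}[Reduction for Several Symmetries]\label{thm:Several}
Let $K\subseteq H$ be a rational subspace of codimension $r$.
\begin{enumerate}
\item If $K\cap\cR=\emptyset$, then $M_K$ is a product cover and $r\ge s$. Its base is compact if and only if $r=s$.
\item If $M_K$ is a product cover with compact base, then $K\cap\cR=\emptyset$.
\end{enumerate}
Consequently, $f$ is reducible if and only if some $L$-invariant rational subspace of codimension $s$ is disjoint from $\cR$.
\end{thm}

\begin{proof}
By compactness, $K\cap\cR=\emptyset$ if and only if there are $\delta,C>0$ such that
\begin{equation}\label{eq:escape}
 \operatorname{dist}(c(\tau,x),K)\ge\delta|\tau|-C\qquad\text{for all }\tau,x\;.
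\end{equation}

1) By \Eq{h} and \Eq{escape}, $\Psi$ is a proper action. It is free, because $\bR^s$ has no nontrivial compact subgroup. Hence $M_K$ is a principal $\bR^s$-bundle over a manifold $\Sigma$ \cite{Palais61}, and the bundle is trivial since its fiber is contractible.

For each $y$, the map $g(\tau)=h(\Psi_\tau(y))$ satisfies the hypothesis of \Lem{Coarse} in the appendix, so $r\ge s$. If $r=s$, then $g$ is onto. Every orbit then meets the compact set $h^{-1}(0)$, and $\Sigma$ is compact. Conversely, suppose that $\Sigma$ is compact. Deck transformations commute with $\Psi$, so the orbit of $y$ meets $\gamma(\Sigma\times\{0\})$ for every $\gamma\in\Gamma$. By \Eq{h}, the image of $g$ comes within a fixed distance of every point of $H/K$, and \Lem{Coarse} gives $r=s$.

2) Let $\Pi:\Sigma\times\bR^s\to\bR^s$ be the projection. For each $\gamma\in\Gamma$ the function $\Pi\circ\gamma-\Pi$ is constant on orbits, and so is bounded. Writing $\gamma$ in terms of a basis of $\Gamma$ gives $|\Pi\circ\gamma-\Pi|\le C_1|\gamma|$. Choose a compact set $Q$ with $\Gamma Q=M_K$. Given $\tau$ and $x$, take $y\in Q$ above $x$ and write $\Psi_\tau(y)=\gamma y'$ with $y'\in Q$. Then
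\[
 |\tau|=|\Pi(\gamma y')-\Pi(y)|\le C_1|\gamma|+2\max_Q|\Pi|\;.
\]
On the other hand, $c(\tau,x)\bmod K=\gamma+h(y')-h(y)$ differs from $\gamma$ by a bounded amount. This gives \Eq{escape}.

The last assertion follows because $f$ lifts to $M_K$ exactly when $LK=K$.
\end{proof}

For $s=1$ the two definitions of reducibility agree. Indeed, the cover of a global section is a product cover with compact base. Conversely, if \Eq{escape} holds for $K=\ker u$, then for large $t$ the function $u(c(t,\cdot))$ has one sign on $M$. Its $\mu$-average is $t\,u(A_\mu)$, so one of $\pm u$ is the class of a clock.

\subsection{Spectral conditions}

Suppose now that $\psi$ has a product cover with compact base. It is $M_K$ with $K=\ker u$, for an $s$-tuple $u$ of integer classes, which we call its class. The analogue of \Th{Positive} involves the unit circle.

\begin{thm}[Unimodular Roots]\label{thm:Unimodular}
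Suppose that $\psi$ has a product cover with compact base and class $u$. If every root of $m_u$ of modulus one is simple and is an $N$-th root of unity, then $f^N$ is reducible.
\end{thm}

\begin{proof}
Factor $m_u=m_0m_1$ over $\bQ$, where $m_0$ divides $\zeta^N-1$ and $m_1$ has no root of modulus one. The factors are coprime, so $u=u_0+u_1$ for rational tuples with $m_0(f^*)u_0=0$ and $m_1(f^*)u_1=0$. For $w\in\cR$ the sequence $u_1(L^nw)$, $n\in\bZ$, is bounded, because $L\cR=\cR$. It also obeys the linear recurrence with characteristic polynomial $m_1$, so it vanishes. Thus $u_0=u$ on $\cR$, and the rational subspace $\ker u_0$ is disjoint from $\cR$. Its codimension is at most $s$, hence equal to $s$ by \Th{Several}. Since it is invariant under $L^N$, the same theorem shows that $f^N$ is reducible.
\end{proof}

The criterion of \Th{Several} becomes linear when the map $A:\bR^s\to H$ given by
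\[
 A\tau=\sum_j\tau_j\int_M\alpha(Y_j)\,d\mu
\]
is the same for all $\psi$-invariant probability measures $\mu$. This holds for uniquely ergodic actions. It also holds for actions of $\bT^s$, where $A\tau$, for $\tau\in\bZ^s$, is the class of the loop $\psi_{t\tau}(x)$.

\begin{cor}\label{cor:Torus}
If $A$ does not depend on $\mu$, then $f$ is reducible if and only if $A\tau\notin\im(L-I)$ for all $\tau\ne0$.
\end{cor}

\begin{proof}
Let $\alpha_T$ be the average of $\psi_\tau^*\alpha$ over $\tau\in[0,T]^s$; it is cohomologous to $\alpha$. Any weak limit of orbit averages over growing cubes is an invariant measure, so $\alpha_T(Y_j)\to Ae_j$ uniformly. Hence $\cR=\{A\tau:|\tau|=1\}$. Moreover $LA=A$, since $f$ permutes the invariant measures.

If $K$ is an invariant subspace of codimension $s$ that misses $\cR$, then $A$ induces an isomorphism onto $H/K$. So $L$ is the identity on $H/K$ and $\im(L-I)\subseteq K$, which gives necessity. Conversely, under the stated condition, the complements of $A\bR^s$ that contain $\im(L-I)$ form a nonempty open set among the codimension-$s$ subspaces containing $\im(L-I)$. One of them is rational, and it is invariant.
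\end{proof}

\section{Examples}\label{sec:Examples}

We first revisit the two examples of \cite{DLM12} mentioned in \Sec{Intro}, and then show that our conditions on $m_u$ cannot be weakened.

\begin{example}{Maps of the three-torus}
Let $f(x,y,z)=(y,z,x-4y+4z)$ and $Y=(1,1,1)$. The section $x=0$ violates the lifting condition. Its class has $m_u=(\zeta-1)(\zeta^2-3\zeta+1)$, so \Eq{repair} replaces it by $[-dx+3dy-dz]$. This is the class of the section that was found in \cite{DLM12} from the eigenvectors of $f$.

By contrast, let $f(x,y,z)=(x+y,\,y+z+b(y),\,z+b(y))$, with $b$ periodic, and $Y=\partial/\partial x$. Here $\cA=\{e_1\}$ and $e_1=(L-I)^2e_3$, so $d=3$. By \Th{Minimal}, the only cover over a section to which $f$ lifts is the universal one.
\end{example}

\begin{example}{Optimality of the root conditions}
Let $m\in\bZ[\zeta]$ be any monic polynomial of degree $n$ with $m(0)=\pm1$. Let $B\in GL(n,\bZ)$ be its companion matrix, acting on $x=(x_0,\dots,x_{n-1})$ with $(Bx)_j=x_{j+1}$ for $j<n-1$. Then $u=[dx_0]$ has minimal polynomial $m$. For each root $\lambda$, the vector $w=(1,\lambda,\dots,\lambda^{n-1})$ satisfies $Bw=\lambda w$. If $\lambda$ is a multiple root, the derivative $w'$ of $w$ with respect to $\lambda$ satisfies
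\begin{equation}\label{eq:Jordan}
 B^Nw'=\lambda^Nw'+N\lambda^{N-1}w\;.
\end{equation}
In each of the following cases the system is analytic, preserves Lebesgue measure and has $m_u=m$, yet no iterate of $f$ is reducible.

\smallskip
\emph{(a) $\lambda=1$ is a multiple root.} Take $M=\bT^n$, $f=B$ and $Y=w$. Then $x_0$ is a clock, while $\cA=\{w\}\subset\im(B^N-I)$ by \Eq{Jordan}.

\smallskip
\emph{(b) $\lambda>0$ and $\lambda\ne1$.} Take $M=\bT^n\times\bR$ and
\[
 f(x,z)=(Bx,z+\log\lambda)\;,\qquad \psi_t(x,z)=(x+te^zw,z)\;.
\]
These commute, and $x_0$ is a clock. If $[\theta]$ is fixed by an iterate of $f$, then it vanishes on $w$. So $d\theta(Y)$ has mean zero on the torus $z=0$, and $\theta$ is not a clock.

Cases (a) and (b) show that \Th{Positive} is the best possible statement in terms of $m_u$. Comparison with \Th{Main} shows that obstruction (b) is peculiar to noncompact manifolds.

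\smallskip
\emph{(c) $|\lambda|=1$, and $\lambda$ is either multiple or not a root of unity.} On $M=(\bC/\bZ[i])^n\times\bR/2\pi\bZ$ consider, for $\tau\in\bC\simeq\bR^2$, the commuting maps
\[
 f(x,\vartheta)=(Bx,\vartheta+\arg\lambda)\;,\qquad\psi_\tau(x,\vartheta)=(x+\tau e^{i\vartheta}w,\vartheta)\;.
\]
The rotation set is the circle $\{e^{i\vartheta}w\}$. By \Th{Several}, the real and imaginary parts $u$ of $[dx_0]$ define a product cover with compact base. If $f^N$ were reducible, there would be a rational, $L^N$-invariant complement $K$ of the plane $\bC w$. Then $L^N$ would act on $H/K$ as the rotation by $\lambda^N$ while preserving a lattice, so $\lambda$ would be a root of unity. After replacing $N$ by a multiple, $L^N$ is the identity on $H/K$. But now $\lambda$ is a multiple root, and \Eq{Jordan} gives $w\in K$, a contradiction.

Thus \Th{Unimodular} is optimal already for $s=2$. For instance, the Salem polynomial $\zeta^4-\zeta^3-\zeta^2-\zeta+1$ yields a map that is diagonalizable on homology and has no reducible iterate. By \Th{Main}, this is impossible for a flow with a section on a closed manifold.
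\end{example}

\begin{example}{An iterate is needed}
On $(\bC/\bZ[i])^2\times\bR/2\pi\bZ$ let $f(x,y,\vartheta)=(x,-y,\vartheta+\pi)$ and
\[
 \psi_\tau(x,y,\vartheta)=(x+\tau\cos2\vartheta,\ y+i\tau\sin\vartheta,\ \vartheta)\;,\qquad\tau\in\bC\;.
\]
Since $\cos2\vartheta+i\sin\vartheta$ never vanishes, $[dx+dy]$ defines a product cover with compact base, and \Th{Unimodular} applies with $N=2$. However, an $L$-invariant subspace $K$ of codimension two is cut out by two eigenvectors of the involution $f^*$. Each eigenvector annihilates the whole plane of displacements $(\tau\cos2\vartheta,i\tau\sin\vartheta,0)$ for some $\vartheta$. The other vanishes on a line in that plane, so $K$ meets $\cR$. Hence $f$ itself is not reducible.
\end{example}

\section{Approximate Invariants}\label{sec:Invariants}

We return to a single symmetry. For the shear $f(x,y)=(x+y,y)$ of $\bT^2$ with $Y=\partial/\partial x$, reduction fails and the angle $y$ is an invariant of the symmetry. We now show that a version of this angle is always present when reduction fails. The proof is a discrete form of the Landau--Kolmogorov interpolation argument, applied along the orbits of $f$.

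\begin{thm}[Reduction or Approximate Invariant]\label{thm:Drift}
Suppose that $M$ is closed, $\psi$ has a global section, and $f$ is not reducible, so that $d\ge2$. Then there is a map $J:M\to\bT$ with $f^*[J]=[J]\ne0$, and a constant $C$, such that
\[
 |J[t,x]|\le C|t|^{1/d}\qquad\text{for all }t\in\bR,\ x\in M\;.
\]
\end{thm}

\begin{proof}
By \Th{Minimal} there is a clock $\theta$ whose class has minimal polynomial $(\zeta-1)^d$. Write $D\theta=\theta\circ f-\theta$ and set $J=D^{d-1}\theta$. Then $[J]\ne0$, while $DJ$ is null-homotopic, so $DJ=g\bmod1$ for a real function $g$.

The estimate is trivial for $|t|\le1$. Fix $|t|\ge1$ and $x$, and put $U_n=\theta[t,f^n(x)]$ and $V_n=J[t,f^n(x)]$. Since $f$ commutes with $\psi$, the sequence $V$ is the $(d-1)$-st forward difference of $U$, and
\[
 |U_n|\le C_0|t|\;,\qquad|V_{n+1}-V_n|\le2\|g\|_\infty\;,
\]
where $C_0=\max d\theta(Y)$. A difference with step $N$ is a sum of $N$ consecutive differences with step one. Therefore the $(d-1)$-st difference of $U$ with step $N$, taken at $n=0$, is a sum of $N^{d-1}$ terms $V_n$ with $0\le n<dN$. It follows that
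\[
 N^{d-1}\big(|V_0|-2dN\|g\|_\infty\big)\le2^{d-1}C_0|t|\;.
\]
Taking $N=\lceil|t|^{1/d}\rceil$ gives the result.
\end{proof}

One might expect that $J$ can be corrected to a true invariant. This is false, and indeed the bound cannot be improved at all. We use a skew product with small divisors, in the manner of Furstenberg \cite{Furstenberg61}. Its base is simply connected, so that it supplies no additional sections.

\begin{thm}[Sharpness]\label{thm:Sharp}
Let $d\ge2$, and let $\eps(t)>0$ tend to zero as $t\to\infty$. On $\bS^3\times\bT^d$ there is an analytic, volume-preserving diffeomorphism with an analytic, incompressible symmetry that has a global section, such that the defect is $d$ and no $J$ with $[J]\ne0$ satisfies $\sup_x|J[t,x]|=O(\eps(t)t^{1/d})$ as $t\to\infty$.
\end{thm}

\begin{proof}
Enlarging $\eps$, we may assume that $\eps(t)t^{1/d}\to\infty$. Set $n_1=2$. Given $n_j$, put $q_j=n_j^d$ and $C_j=e^{-q_j^2}2^{-q_j}/(4\pi)$, and choose a power of two $n_{j+1}\ge8q_j$ so large that
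\begin{equation}\label{eq:choice}
 \eps(t)\le C_j/j\qquad\text{for }t\ge n_{j+1}^d/(4q_j)\;.
\end{equation}
Let $\kappa=\sum_ln_l^{-d}$ and $\nu=\sum_ln_l^{-1}$. On $\bS^3\subset\bC^2$, let $X$ generate the flow $(e^{2\pi it}z_1,e^{2\pi i\kappa t}z_2)$, and let $S(z)=(z_1,e^{2\pi i\nu}z_2)$. For functions on $\bS^3$ write $Da=a\circ S-a$.

The integers $p_j=q_j\sum_{l\le j}n_l^{-d}$ lie between $0$ and $q_j$. The monomials $\chi_j=\bar z_1^{\,p_j}z_2^{\,q_j}$ satisfy $X\chi_j=2\pi i\eta_j\chi_j$ and $D\chi_j=\delta_j\chi_j$, where
\[
 \eta_j=q_j\sum_{l>j}n_l^{-d}\;,\qquad\delta_j=\exp\Big(2\pi iq_j\sum_{l>j}n_l^{-1}\Big)-1\;.
\]
Each tail is at most twice its first term, and $2q_j/n_{j+1}\le1/4$. Hence
\begin{equation}\label{eq:divisors}
 \frac{q_j}{n_{j+1}^d}\le\eta_j\le\frac{2q_j}{n_{j+1}^d}\;,\qquad
 \frac{q_j}{n_{j+1}}\le|\delta_j|\le\frac{4\pi q_j}{n_{j+1}}\;.
\end{equation}
In particular $|\delta_j|^d/\eta_j\le(4\pi q_j)^d$. Since $\chi_j$ has degree at most $2q_j$, the series
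\[
 a=\Re\sum_je^{-q_j^2}\chi_j\;,\qquad b=\Re\sum_je^{-q_j^2}\frac{\delta_j^d}{2\pi i\eta_j}\chi_j
\]
define real-analytic functions, with $|a|<1$ and $Xb=D^da$. Define
\begin{align*}
 Y&=X+\frac{\partial}{\partial x_0}+\sum_{l=0}^{d-1}(D^la)\frac{\partial}{\partial x_l}\;,\\
 f(z,x)&=(S(z),\ x_0+x_1,\ \dots,\ x_{d-2}+x_{d-1},\ x_{d-1}+b(z))\;.
\end{align*}
Both preserve the product volume. In terms of the components $Y^l=dx_l(Y)$, the condition $f^*Y=Y$ reads $DY^l=Y^{l+1}$ for $l<d-1$ and $DY^{d-1}=Xb$, and so it holds. The angle $x_0$ is a clock. Since $\eta_j\ne0$, each $\chi_j$ has mean zero for every invariant measure, so $\cA=\{e_0\}$. As $e_0=(L-I)^{d-1}e_{d-1}$ and $(L-I)^d=0$, the defect is $d$.

The increment of the angle $x_{d-1}$ over time $t$ is
\[
 \Re\sum_je^{-q_j^2}\delta_j^{d-1}\,\frac{e^{2\pi i\eta_jt}-1}{2\pi i\eta_j}\,\chi_j(z)\;.
\]
On the torus $|z_1|=|z_2|$, the $\chi_j$ and their conjugates are multiples of distinct characters, and $|\chi_j|\ge2^{-q_j}$. The supremum of a function is at least the modulus of any of its Fourier coefficients. So at $t_j=1/(2\eta_j)$ the supremum of the increment is, by \Eq{divisors}, at least
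\[
 e^{-q_j^2}2^{-q_j}\frac{|\delta_j|^{d-1}}{2\pi\eta_j}\ \ge\ C_jn_{j+1}\;.
\]
Now $n_{j+1}^d/(4q_j)\le t_j\le n_{j+1}^d$. Thus $t_j\to\infty$, and by \Eq{choice} the supremum is at least $j\,\eps(t_j)t_j^{1/d}$.

Finally, the increments of homotopic maps differ by a bounded amount. Therefore the classes $[J]$ that obey the bound in the statement form an $f^*$-invariant subgroup. If it were nonzero then, as $f^*-I$ is nilpotent, it would contain a nonzero fixed class. Every such class is a multiple of $[dx_{d-1}]$, which we have just excluded.
\end{proof}

\section{Conclusions}\label{sec:Conclusions}

We have determined when a map on a closed manifold can be reduced by lifting. For one symmetry with a global section, the only obstruction is a Jordan block of the eigenvalue $1$ whose image contains an asymptotic cycle, see \Th{Main}. The defect $d$ measures this obstruction in two ways: it is the rank of the minimal lift, and $1/d$ is the sharp drift exponent of the resulting approximate invariant. For several symmetries, \Th{Several} replaces the asymptotic cycles by the rotation set, and other eigenvalues of modulus one can also obstruct.

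On noncompact manifolds, \Th{Positive} is optimal among conditions on $m_u$, but it is not a necessary condition for an individual map. For $s\ge2$ we have considered only free Abelian covers, and the transversal that we obtain is immersed; we do not know when it can be embedded. Non-Abelian symmetry groups remain to be treated.

\appendix
\section{Large-Scale Maps of Euclidean Space}

For completeness we prove the standard facts used in \Th{Several}.

\begin{lem}\label{lem:Coarse}
Suppose that $g:\bR^s\to\bR^r$ satisfies
\[
 \delta|\tau-\tau'|-C\le|g(\tau)-g(\tau')|\le C|\tau-\tau'|
\]
for some $\delta,C>0$. Then $r\ge s$. If the image of $g$ comes within a fixed distance of every point, then $r=s$. If $r=s$, then $g$ is onto.
\end{lem}

\begin{proof}
A large ball of radius $R$ in $\bR^s$ contains on the order of $R^s$ points at mutual distances at least $(C+1)/\delta$. Their images are at mutual distances at least one in a ball of radius $CR$, so $s\le r$. Under the density assumption, the ball of radius $R$ about $g(0)$ is covered by bounded neighborhoods of the images of $O(R^s)$ unit cubes, so $r\le s$.

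Now let $r=s$ and $y\in\bR^s$, and choose $R$ with $\delta R-C>|y-g(0)|$. The homotopy
\[
 g(\tau)-g(-t\tau)-(1-t)(y-g(0))\;,\qquad0\le t\le1\;,
\]
has no zero on the sphere $|\tau|=R$, and it joins $g-y$ to an odd map. By Borsuk's theorem an odd map has odd degree, so $g-y$ has a zero inside the sphere.
\end{proof}

\end{document}
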